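\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Validity for all time of the sixth-order flame equations near the tricritical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajamanickam and Daou used scaling arguments to propose three sixth-order equations for a premixed flame near the tricritical point at which type-I$_s$ and type-II$_s$ bifurcations meet. Here these equations are derived rigorously from the untruncated free-boundary problem, and their scaling laws are shown to be selected by the dynamics. Every disturbance below a fixed threshold, which does not shrink as the onset of instability is approached, gives a solution for all time. The solution contracts to the tricritical scales. From then on it follows a sixth-order equation with an error $O(\delta^2)$ in the scaled variables, where $2\pi/\delta$ is the period. The estimates are uniform across the three regimes and the crossover to the Kuramoto--Sivashinsky equation. The proof rests on a nonlinear damping, caused by the tilt of the flame relative to the shear flow, which the sixth-order equations do not contain.
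\end{abstract}

\begin{keyword}
Tricritical point \sep Sixth-order PDEs \sep Free-boundary problem \sep Nonlinear stability
\end{keyword}
\end{frontmatter}

\section{Flames near the tricritical point}

A premixed flame crossing a shear flow in a Hele-Shaw channel may lose stability at a finite wavelength (type-I$_s$) or at long wavelengths (type-II$_s$). It is described by the near-equidiffusional model of~\cite[eqs.~(7)--(11)]{DR}. Let $x$ be stretched so that heat diffuses isotropically. The temperature $\theta$, the excess enthalpy $h$ and the front $y=f(x,t)$ then satisfy
\begin{equation}\label{model}
\begin{gathered}
\theta_t+\theta_y=\theta_{xx}+\theta_{yy}\quad(y<f),\qquad \theta=1\quad(y>f),\\
h_t+h_y=h_{xx}+h_{yy}+l\theta_{yy}-m\theta_{xx}\quad(y\ne f),
\end{gathered}
\end{equation}
with $\theta,h\to0$ as $y\to-\infty$. The jumps at $y=f$ are
\begin{equation}\label{jumps}
[\theta]=[h]=0,\quad \sqrt{1+f_x^2}\,[\theta_y]=-e^{h/2},\quad (1+f_x^2)[h_y]+(l-mf_x^2)[\theta_y]=0.
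\end{equation}
Here $l$ is the reduced Lewis number, $\lambda\in[0,1]$ measures Taylor dispersion and $m=l(2\lambda-1)$. Long waves on the planar flame grow at the rate~\cite{RD}
\begin{equation}\label{taylor}
\begin{gathered}
\sigma_0(k)=ak^2+bk^4+ck^6+O(k^8),\\
a=\frac m2-1,\qquad b=\frac{m^2}{8}(l-6),\qquad c=\frac{m^3}{16}(l-4)(l-10).
\end{gathered}
\end{equation}
At the tricritical point $(l,\lambda)=(6,2/3)$ one has $a=b=0$ and $c=-4$. Rajamanickam and Daou~\cite{RD} added the eikonal term $-f_x^2/2$ to~\eqref{taylor} and obtained sixth-order equations in three regimes around this point. Their argument is formal, as was Sivashinsky's derivation of the Kuramoto--Sivashinsky (KS) equation~\cite{Siv}. On the type-I$_s$ side their equation is the Nikolaevskiy equation, obtained formally for chemical oscillations in~\cite{Tanaka} and for fronts in~\cite{CM}.

The rigorous results closest to ours concern the fourth-order case. For the model without flow, instability was proved in~\cite{BL}, and stability at $l=0$ in~\cite{HL}. The KS equation was justified on bounded intervals of slow time for truncated or quasi-steady combustion models~\cite{BHL,BHLS,BHuL} and for a geometric model~\cite{AHW}. Van Baalen~\cite{vB} controlled KS phase dynamics for all time in the complex Ginzburg--Landau equation. These justifications start from data that vanish as onset is approached. We know of no corresponding result for the tricritical equations.

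We treat the full problem~\eqref{model}--\eqref{jumps}, for all time, with data of a fixed small size. The plan of proving attraction first and shadowing afterwards comes from Ginzburg--Landau theory~\cite{Eck,Sch}. The linear instability is saturated by the background-function method of~\cite{NST}, in Goodman's form~\cite{Good}. The new ingredient is the energy balance of Lemma~\ref{lem:tilt}, which makes a fixed size possible.

\section{The three regimes and their range of validity}

Let the flame be periodic, with $x\in\T=\mathbb R/(2\pi/\delta)\mathbb Z$. Put $b_-=\max(-b,0)$ and
\begin{equation}
\rho=4\delta^6+b_-\delta^4,\qquad \xi=\delta x,\qquad \tau=\rho t,\qquad F=\delta^2f/\rho .
\end{equation}
For an arbitrary fixed $K\ge1$ we assume
\begin{equation}\label{H}
l\ge2,\qquad b\le K\delta^2,\qquad |a|\le K\rho/\delta^2 .
\end{equation}
Then $\rho=O(\delta^4)$, $a=O(\delta^2)$ and $l\le6+O(\delta^2)$. The equation to be justified is
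\begin{equation}\label{six}
F_\tau+\frac{a\delta^2}{\rho}F_{\xi\xi}-\frac{b\delta^4}{\rho}\partial_\xi^4F-\frac{4\delta^6}{\rho}\partial_\xi^6F+\frac12F_\xi^2=0 .
\end{equation}
Let $\mu=l/6-1$ and $\varepsilon=3\lambda/2-1$, as in~\cite{RD}. The two critical regimes have $\delta\sim|\mu|^{1/2}$ and $a=O(\mu^2)$. The tricritical regime has $\delta\sim\varepsilon^{1/4}$ and $\mu=O(\varepsilon)$. In each case~\eqref{six} is the equation of~\cite{RD}, up to a constant rescaling and $O(\delta^2)$ changes in the coefficients. Condition~\eqref{H} also covers $b_-\gg\delta^2$, where~\eqref{six} passes into the KS equation.

With $z=y-f$, write $\theta=e^z+v$ for $z<0$ and $h=H+g$. Here $H=-lze^z$ for $z<0$ and $H=0$ for $z>0$. We call an initial state \emph{admissible} if it satisfies~\eqref{jumps} and $[g_t]=0$, where $f_t$ is fixed by $v_t=0$ at $z=0$ and $g_t$ is computed from~\eqref{model}. These are the usual compatibility conditions for a classical solution. The size of the state is
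\[
\alpha=\|f_x\|_{H^5}+\alpha',\qquad \alpha'=\|e^{-z/2}v\|_{H^6(z<0)}+\|e^{-z/2}g\|_{H^6(z\neq0)},
\]
with integrals over one period in the unscaled variables.

\begin{theorem}\label{main}
Given $K,T\ge1$, there are $\alpha_0,\delta_0>0$ depending only on $K$, and $C$ depending only on $K$ and $T$, with the following property. Let $\delta\le\delta_0$ and let~\eqref{H} hold. Then every admissible state with $\alpha\le\alpha_0$ gives a classical solution of~\eqref{model}--\eqref{jumps} for all $t\ge0$. Moreover:

\emph{(i)} For all $t\ge0$,
\[
\|f_x\|_{L^2(\T)}+\sup_{x,z}\big(|f_x|+|f_{xx}|+|f_t|+e^{-z/2}|(v,g)|\big)\le C\big(\alpha e^{-\rho t/32}+\rho\delta^{-3/2}\big).
\]
The last term can be dropped if $a\le0$ and $b\le0$.

\emph{(ii)} For every $\tau_0\ge C\ln(1/\delta)$ we have $\|F_\xi(\tau_0)\|_{H^1(0,2\pi)}\le C$, and~\eqref{six} has a solution $F^*$ with
\[
\|F-F^*\|_{H^2(0,2\pi)}\le C\delta^2\qquad(\tau_0\le\tau\le\tau_0+T).
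\]

\emph{(iii)} If $\|F(0)\|_{H^6(0,2\pi)}\le K$ and $\alpha'\le K\rho\delta^{-1/2}$, the solution $F^*$ of~\eqref{six} with $F^*(0)=F(0)$ satisfies $\|F-F^*\|_{L^2(0,2\pi)}\le C\delta^2$ for $0\le\tau\le T$.
\end{theorem}

In the three regimes a front of order one in the variables of~\eqref{six} has $\|f_x\|_{L^2}\sim\delta^{9/2}$. The threshold $\alpha_0$ thus admits data larger by a factor of order $\delta^{-9/2}$, and they need not vary slowly.

From now on, constants in $\lesssim$ depend only on $K$ (and on $T$ in Section~\ref{sec:compare}), and $\delta$ is small. The norm and inner product of $L^2(\T)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write
\[
\A=\rho\delta^{-3/2}\lesssim\delta^{5/2},\qquad \kappa=1/16 .
\]

\section{An exact equation for the flame front}

\subsection{Flame-attached coordinates}

Let $U=(f,Y)$ and $Y=(v,g)$, with $v(0)=0$ and $[g]=0$. The argument $0$ refers to $z=0$. Terms containing $v$, $e^z$ or derivatives of $\theta$ are absent for $z>0$. The problem becomes $LU=N(U)$, a system of two differential equations and two interface conditions. Its linear part is
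\begin{align*}
LU&=L_0Y+Y_t-BY_{xx}+f_te_1+f_{xx}e_2,\qquad BY=(v,\,g-mv),\\
L_0Y&=\big(v_z-v_{zz},\ g_z-g_{zz}-lv_{zz},\ v_z(0)-\tfrac12g(0),\ [g_z]-lv_z(0)\big),\\
e_1&=(-e^z,-H',0,0),\qquad e_2=(e^z,H'-me^z,0,0).
\end{align*}
A pair such as $Y_t$ is completed by two zeros. Put $w=f_t-f_{xx}$, $\mathcal T=f_x^2\partial_z^2-2f_x\partial_x\partial_z$ and $V(p)=\sqrt{1+p^2}-1$. Then
\begin{equation}\label{N}
\begin{aligned}
N_1&=wv_z+\mathcal T\theta,& N_2&=wg_z+mf_{xx}v_z+\mathcal T(h-m\theta),\\
N_3&=\frac{e^{g(0)/2}}{1+V(f_x)}-1-\frac{g(0)}2,& N_4&=-\frac{(l+m)f_x^2}{1+f_x^2}\,(1+v_z(0)).
\end{aligned}
\end{equation}

\subsection{The linear problem}

Consider $LU=S$ for modes $e^{\sigma t+ikx}$. Let $\Omega=(1+k^2+|\sigma|)^{1/2}$. For a function of $z$, continuous on each side of $0$, let $|\psi|=\sup e^{-z/2}|\psi(z)|$. Define
\begin{equation}\label{symnorm}
|Y|_*=\Omega^2|Y|+\Omega|Y_z|+|Y_{zz}|,\qquad |S|_*=|S_1|+|S_2|+\Omega|S_3|+\Omega|S_4| .
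\end{equation}
Let $Q(k)=4k^6+b_-k^4$. Note that $Q(\delta n)\ge\rho n^4$ for integers $n$.

\begin{lemma}\label{lem:lin}
For each small $k_0\in(0,\frac12]$ there is $\nu>0$ such that the following hold for $\Real\sigma\ge-\nu$. All the operators are holomorphic in $\sigma$.

\emph{(a)} Components $1$, $2$ and $4$ of $L(0,Y)=S$ have a unique solution $Y^S$, and $|Y^S|_*\lesssim|S|_*$. In $LU=S$ these components therefore determine $Y$ from $S$ and $f$.

\emph{(b)} For $|k|>k_0$ the remaining component determines $f$, with $\Omega^2|f|\lesssim|S|_*$. For $|k|\le k_0$ it is equivalent to
\[
(\sigma-\sigma_0(k))f=M(\sigma,k)S,\qquad |MS|\lesssim|S|_* .
\]
The functional $M$ is holomorphic in $k^2$, with the same bound, for $|k^2|\le2k_0^2$. It satisfies $M(\sigma,0)e_1=1$ and
\begin{equation}\label{M0}
M_0S:=M(0,0)S=-\int_{-\infty}^0\big(S_1+\tfrac12S_2\big)dz-\frac12\int_0^\infty e^{-z}S_2\,dz-S_3+\frac12S_4 .
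\end{equation}

\emph{(c)} For $k\in\delta\mathbb Z$ with $|k|\le k_0$,
\begin{equation}\label{sig}
|\sigma_0-ak^2-bk^4+4k^6|\lesssim k^2Q,\qquad |\sigma_0|\lesssim Q\lesssim k^4,\qquad \sigma_0\le C_1\rho-\tfrac12Q .
\end{equation}
One may take $C_1=0$ if $a\le0$ and $b\le0$.
\end{lemma}

\begin{proof}
Let $\Gamma=\sqrt{1+4\sigma+4k^2}$. For $\Real\sigma\ge-1/16$, and $k$ real or $|k^2|\le1/16$, the quantities $|\Gamma|$, $\Real\Gamma$ and $(1+|k|^2+|\sigma|)^{1/2}$ are comparable. Removing a factor $e^{z/2}$ turns $\sigma+k^2+\partial_z-\partial_z^2$ into $\Gamma^2/4-\partial_z^2$, whose Green function is $e^{-\Gamma|z|/2}/\Gamma$. Odd reflection gives $v$. The equation for $g$ holds on the whole line, with source $S_2+lv_{zz}+mk^2v$ and a point source of strength $-S_4-lv_z(0)$. This gives (a).

Put $\Lambda S=v^S_z(0)-\frac12g^S(0)-S_3$, so that $|\Lambda S|\lesssim|S|_*/\Omega$. With $r=(\Gamma-1)/2$, the response to $f$ alone is, for $z<0$,
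\[
v=f\big(e^z-e^{(1+r)z}\big),\qquad g=fH'+\Big(g(0)+lf+\frac{l(1+r)^2+mk^2}{\Gamma}fz\Big)e^{(1+r)z}.
\]
For $z>0$ it is $g=g(0)e^{-rz}$, and component 4 gives $g(0)=-f(lr^2+mk^2)/\Gamma^2$. Component 3 therefore reads
\[
\mathcal Df=\Lambda S,\qquad \mathcal D=r-\frac{lr^2+mk^2}{2\Gamma^2}.
\]
The equation $\mathcal D=0$ is the dispersion relation of~\cite{DR}. For $m=2$ and $l\le6$ it becomes
\[
4r^3+(4-\tfrac l2)r^2+r=k^2,\qquad \sigma=-(3-\tfrac l2)r^2-4r^3 .
\]
The cubic has exactly one non-negative real root. The other two have a negative sum, so both have negative real part. Since $\Real\sigma\ge0$ implies $\Real r\ge0$, the only zero with $\Real\sigma\ge0$ is $\sigma=k=0$.

At this zero $\partial_\sigma\mathcal D=1$, so it continues as the simple zero $\sigma_0$, analytic in $k^2$. Also $|\mathcal D|\gtrsim\Omega$ for large $\Omega$. By compactness, for small $\nu$ and $\delta$, we have $|\mathcal D|\gtrsim\Omega$ for $|k|>k_0$ and $|\mathcal D|\gtrsim|\sigma-\sigma_0|/\Omega$ for $|k^2|\le2k_0^2$. Set $M=(\sigma-\sigma_0)\Lambda/\mathcal D$. Applying $M$ to $L(f,0)$ at $k=0$ gives $M(\sigma,0)e_1=1$. Formula~\eqref{M0} follows by integrating the equations over $z<0$, and over $z>0$ with weight $e^{-z}$.

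For (c), use~\eqref{taylor} and $c+4=O(|a|+|b|)$. By~\eqref{H}, $|a|+\max(b,0)\lesssim\delta^2$, $|a|k^2\lesssim Q$ and $ak^2+\max(b,0)k^4\le C_1\rho+Q/4$ on $\delta\mathbb Z$. The Taylor remainder is at most $Q/4$ once $k_0$ is small.
\end{proof}

Let $P$ project on $|k|\le k_0$, and put
\[
\varphi=Pf,\qquad u=\varphi_x,\qquad f^h=f-\varphi .
\]
The function $u$ has zero mean. Differentiation in $x$ is a bounded operation on $u$ and on its quadratic products.

\subsection{Norms on unit time scales}

Let $I_j=[j-2,j]$ for $j\in\mathbb Z$. For $\psi=\sum_{k\in\delta\mathbb Z}\psi_k(t)e^{ikx}$ define
\[
\|\psi\|_j^{(i)}=\Big(|\T|\sum_k(1+k^2)\Big(\inf\int\Omega^i|\hat\psi_k(\omega)|\,d\omega\Big)^2\Big)^{1/2},\qquad \|\psi\|_j=\|\psi\|_j^{(0)} .
\]
The infimum is over all representations $\psi_k=\int\hat\psi_ke^{i\omega t}d\omega$ valid on $I_j$, and $|\sigma|=|\omega|$ in $\Omega$. For profiles $Y$ and sources $S$, the norm $\|\cdot\|_j$ uses the integrands~\eqref{symnorm}. For a sequence $x_j\ge0$ put
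\[
\K x_j=\sum_{i\le j}e^{-\nu(j-i)}x_i .
\]
We allow $\nu$ to decrease finitely many times, so that $\K\K\lesssim\K$. Three properties hold uniformly in $\delta$.

(N1) The norm $\|\psi\|_j$ bounds $\|\psi\|$ and $\|\psi\|_\infty$ on $I_j$. Each norm is submultiplicative, up to a constant, if one factor is independent of $z$. This follows from Young's inequality for convolutions and $\delta\sum_k(1+k^2)^{-1}\lesssim1$.

(N2) If $\psi$ contains only $|k|\le1$, then for any $\epsilon>0$
\[
\|\psi\|_j\le\epsilon\|\psi_t\|_j+C_\epsilon\|\psi\|_{L^2(\T\times I_j)},\qquad \|\psi\|_j^{(2)}\lesssim\|\psi\|_j+\|\psi_t\|_j .
\]
For the first, extend $\psi_k$ in $H^1$ and use $\|\hat\psi_k\|_{L^1}^2\lesssim\|\psi_k\|_{L^2}\|\psi_k\|_{H^1}$. For the second, extend $\psi_t$, integrate and cut off.

(N3) Let $\Xi(\sigma,k)$ be holomorphic and uniformly bounded for $\Real\sigma\ge-\nu$, between any of these weighted norms. Then the corresponding operator is causal and $\|\Xi\psi\|_j\lesssim\K\|\psi\|_j$. To see this, split $\psi$ by a smooth partition of unity subordinate to the $I_i$, $i\le j$, extending the last piece beyond $t=j$. Each piece has an entire transform. Shifting the contour to $\Real\sigma\to+\infty$ gives causality, and shifting it to $\Real\sigma=-\nu$ gives the factor $e^{-\nu(j-i)}$.

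We measure $U$ by
\[
\eta_j=\|f_x\|_j^{(1)}+\|f_t\|_j+\|Y\|_j .
\]
This controls every factor in $N_1,N_2$ with weight $\Omega^0$, and every factor in $N_3,N_4$ with weight $\Omega$. Hence $N$ is analytic near $0$ in these norms, and $\|N(U)\|_j\lesssim\eta_j^2$.

\subsection{Continuation of solutions}

Let $U^{\rm in}$ be the initial state and $\dot U^{\rm in}$ its time derivative computed from the equations. Take a smooth $\chi$ supported in $(-1,1)$ and equal to $1$ near $0$. Set
\[
U^\flat=U^{\rm in}+t\chi(t)\dot U^{\rm in},\qquad S^\flat=\mathbf 1_{t<0}\,\big(LU^\flat-N(U^\flat)\big).
\]
By admissibility, $U^\flat$ satisfies $v(0)=[g]=0$ and the bracket vanishes at $t=0$. Thus $S^\flat$ is continuous and piecewise smooth in $t$, and its localised transform is $O(\omega^{-2})$. It contains at most four derivatives of the data. One more derivative in $x$ and one in $z$ control the norm, so
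\begin{equation}\label{flat}
\|S^\flat\|_j\lesssim\|f^{\rm in}_{xx}\|_{H^4}+\alpha'+\alpha^2\lesssim\alpha,\qquad \|S^\flat\|_j=0\quad(j\ge2).
\end{equation}
The initial-value problem is now
\begin{equation}\label{ivp}
LU=S,\qquad S=N(U)+S^\flat,\qquad U=U^\flat\ \text{ for }t\le0 .
\end{equation}

\begin{lemma}\label{lem:cont}
Solutions of $LU=S$ with bounded $\eta_j$ satisfy
\begin{equation}\label{basic}
\eta_j\lesssim\K\big(\|u(j-2)\|+\|S\|_j\big).
\end{equation}
Suppose~\eqref{ivp} is solved up to an integer time $J\ge0$, with $\alpha+\sup_{j\le J}\eta_j\le\eta'$ and $\eta'$ small. Then the solution has a unique small continuation to $J+1$, and $\eta_{J+1}\lesssim\eta'$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lin} and (N3) give $\|f^h\|_j^{(2)}+\|PMS\|_j\lesssim\K\|S\|_j$ and $\varphi_t=\sigma_0\varphi+PMS$. Integrating over $I_j$ and using (N2) bounds $\|u\|_j^{(2)}$ and $\|\varphi_t\|_j$. Lemma~\ref{lem:lin}(a) then bounds $Y$.

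Now consider sources $S$ that agree with the known one for $t\le J$ and have $\|S\|_{J+1}\le C\eta'$. Such sources exist by the definition of the norm. Solve $LU=S$ with $\varphi(0)=Pf^{\rm in}$. By causality and~\eqref{basic}, the map $S\mapsto N(U)+S^\flat$ preserves this set and has Lipschitz constant $O(\eta')$.
\end{proof}

In particular $\eta_j\lesssim\alpha$ for $j\le1$. Until the end of Section~\ref{sec:approach} we assume that the solution exists up to $J\ge2$ and that $\eta=\sup_{j\le J}\eta_j$ is small.

\subsection{Slaving to tilted planar flames}

A planar flame of constant slope $p$ is an exact solution. It has $f_t=-V(p)$, $h=0$ for $z>0$, and
\begin{equation}\label{tilted}
\theta=e^{\zeta},\qquad h=-\frac{l-mp^2}{1+p^2}\,\zeta e^{\zeta},\qquad \zeta=\frac z{\sqrt{1+p^2}}<0 .
\end{equation}
Call its profile $Y^0(p)$ and its nonlinear term $N^0(p)=L_0Y^0(p)-V(p)e_1$. Both are even, analytic and $O(p^2)$.

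By~\eqref{M0}, $M_0e_2=a$. Hence $L_0Y^1=ae_1-e_2$ has a solution $Y^1$, which is the response to curvature. It has $v^1=\frac m2ze^z$, and $g^1=m$ for $z\ge0$. Define
\[
W=Y-Y^0(u)-u_xY^1,\qquad S^*=S-N^0(u)-Y^0(u)_t+BY^0(u)_{xx}.
\]
Direct substitution gives
\begin{align}
L\big(f,Y-Y^0(u)\big)&=S^*-V(u)e_1,\label{Ustar}\\
L(0,W)&=S^*-(f_t+V(u)+au_x)e_1-f^h_{xx}e_2-u_{xt}Y^1+u_{xxx}BY^1.\label{W}
\end{align}
Write $Me_1=1+k^2\beta(\sigma,k)$, with $\beta$ bounded and holomorphic. Then~\eqref{Ustar} gives the exact front equation
\begin{equation}\label{front}
\varphi_t=\sigma_0\varphi-PV(u)+R,\qquad R=P\big(\beta V(u)_{xx}+MS^*\big).
\end{equation}
To estimate $R$, introduce
\begin{gather*}
d_j^2=\int_{I_j}\big(\|u_{xxx}\|^2+\|uu_x\|^2\big)dt,\qquad q_j^2=\int_{I_j}\big(\|u_x^2\|^2+\|uu_{xx}\|^2\big)dt,\\
D_j=d_j+\|u_t\|_j+\|f^h\|_j^{(2)}+\|f_t+V(u)\|_j+\|W\|_j,\qquad s_j=\|S^*\|_j+\|V(u)_{xx}\|_j .
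\end{gather*}
All four are $O(\alpha)$ for $j\le1$.

\begin{lemma}\label{lem:slave}
For $2\le j\le J$,
\begin{gather}
\|R\|_j+\|f^h\|_j^{(2)}\lesssim\K s_j,\qquad D_j\lesssim\K(d_j+s_j),\label{sl1}\\
s_j\lesssim q_j+\eta_jD_j,\qquad q_j\lesssim\min\big(\eta_j^{1/2},\,\delta^{-1/2}\eta_j\big)\,d_j .\label{sl2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{Ustar} and~\eqref{front}, since $V(u)_{xx}$ controls $(1-P)V(u)$. Next, \eqref{front} and~\eqref{sig} give
\[
\|f_t+V(u)\|_j+\|u_t\|_j\lesssim\|u_{xxx}\|_j+\|uu_x\|_j+\K s_j .
\]
By (N2) with small $\epsilon$, all the terms here are $\lesssim d_j+\K s_j$. Also $\|au_x\|_j\lesssim\|u_{xxx}\|_j$ because $|a|\lesssim\delta^2$. These bounds hold for $j\le1$ too. Lemma~\ref{lem:lin}(a) applied to~\eqref{W} completes~\eqref{sl1}.

For $j\ge2$ we have $S=N(U)$ on $I_j$. Substitute $f_x=u+f^h_x$, $f_t=-V(u)+(f_t+V(u))$ and $Y=Y^0(u)+u_xY^1+W$ in~\eqref{N}. The terms of $N(U)-N^0(u)$ that contain $f^h$, $f_t+V(u)$ or $W$ are $O(\eta_jD_j)$. Each of the others is divisible by $u^2u_x$, $u_x^2$ or $uu_{xx}$. Indeed $Y^0$ and $V$ are $O(u^2)$, and $f_x$ enters~\eqref{N} only through $f_x^2$ and $f_xY_{xz}$. Likewise $Y^0(u)_{xx}$ and $V(u)_{xx}$ are combinations of $u_x^2$ and $uu_{xx}$, and $Y^0(u)_t$ is divisible by $uu_t$. By (N2),
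\[
\|u_x^2\|_j^{(1)}+\|uu_{xx}\|_j^{(1)}\lesssim q_j+\eta_j\|u_t\|_j,\qquad \|uu_x\|^{(1)}_j\lesssim D_j .
\]
This bounds $s_j$.

Finally, the identity $\int u_x^4=\frac34\int u_x^2(u^2)_{xx}$ gives $\|u_x^2\|+\|uu_{xx}\|\lesssim\|(u^2)_{xx}\|$. The Gagliardo--Nirenberg and Poincar\'e inequalities give
\begin{gather*}
\|(u^2)_{xx}\|^2\le\|(u^2)_x\|\,\|(u^2)_{xxx}\|\lesssim\|u\|_\infty\|uu_x\|\,\|u_{xxx}\|,\\
\|(u^2)_{xx}\|\lesssim\|u\|^{7/6}\|u_{xxx}\|^{5/6}\le\delta^{-1/2}\|u\|\,\|u_{xxx}\|.\qedhere
\end{gather*}
\end{proof}

\section{Approach to the weakly nonlinear limit}\label{sec:approach}

\subsection{Damping by tilt}

The remainder $R$ contributes $\int u_x^3$ and $\int u^2u_x^2$ to the balance of $\|u\|^2$. For $u$ of fixed size, the linear dissipation $\|u_{xxx}\|^2$ controls neither of them uniformly in the period. We remove the first by a normal-form correction of the energy, and show that the second has a favourable sign.

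For functions of time, write $X\simeq X'$ if
\[
\int_{I_j}|X-X'|\,dt\lesssim D_j\big(\eta^{1/2}D_j+\K s_j\big)\qquad(2\le j\le J).
\]

\begin{lemma}\label{lem:tilt}
There are a bounded number $c_*=c_*(l,m)$ and a function $R_1$ with $\|R_1\|_j\lesssim\K s_j$ such that $E_0=\frac12\|u\|^2+c_*\|u_x\|^2+\langle u_x,R_1\rangle$ satisfies
\[
\frac{dE_0}{dt}\simeq\big\langle u,(1+2c_*k^2)\sigma_0u\big\rangle-\gamma\|uu_x\|^2,\qquad \gamma=\frac{l+2m-2}{2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{front}, $\frac12\frac d{dt}\|u\|^2=\langle u,\sigma_0u\rangle-\langle u_x,R\rangle$. Each of $M$ and $\beta$ equals its value at $(0,0)$ plus $\sigma\Xi_1+k^2\Xi_2$, with $\Xi_1,\Xi_2$ as in (N3). Also $M_0N^0=-V$. Therefore
\[
R=P\big\{M_0N(U)+V(u)-Z(u)_t+\tilde Z(u)_{xx}\big\}+\partial_tR_1+\partial_x^2R_2,
\]
where $Z=M_0Y^0$, $\tilde Z=M_0BY^0+\beta(0,0)V$ and $\|R_1\|_j+\|R_2\|_j\lesssim\K s_j$. We pair each term with $u_x$.

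\emph{The terms $R_1$ and $R_2$.} Integration by parts gives $\langle u_x,\partial_tR_1+\partial_x^2R_2\rangle\simeq\frac d{dt}\langle u_x,R_1\rangle$.

\emph{The term $\tilde Z$.} We have $\langle u_x,(u^2)_{xx}\rangle=\int u_x^3$. After one integration by parts, the $O(u^4)$ part of $\tilde Z$ contributes $O(\eta\|uu_x\|\,\|uu_{xx}\|)\simeq0$.

\emph{The term $Z$.} From~\eqref{M0} and~\eqref{tilted},
\[
Z(p)=-V(p)-\frac12\Big(\frac{l-mp^2}{\sqrt{1+p^2}}-l\Big)=\frac\gamma2p^2+O(p^4).
\]
Using~\eqref{front} for $u_t$,
\[
\langle u_x,Z(u)_t\rangle=\langle Z(u)_x,u_t\rangle=-\langle Z(u)_{xx},\sigma_0\varphi\rangle+\langle Z(u)_x,R_x\rangle-\langle Z(u)_x,PV(u)_x\rangle .
\]
The first two terms are $\simeq0$ by Lemma~\ref{lem:slave}. In the third we may drop $P$, because $\|(1-P)V(u)_x\|\lesssim\|V(u)_{xx}\|$. Hence $\langle u_x,Z(u)_t\rangle\simeq-\gamma\|uu_x\|^2$.

\emph{The term $M_0N(U)$.} Let $G=\int_0^\infty e^{-z}g_z\,dz$ and $\tilde g=g(0)+G$. Integrating~\eqref{N} gives $\int_{-\infty}^0N_1\,dz=f_x^2\theta_z(0^-)$ and
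\[
\int_{-\infty}^0N_2\,dz+\int_0^\infty e^{-z}N_2\,dz=w\tilde g-2f_x\tilde g_x+f_x^2\big(G-[h_z]-m\theta_z(0^-)\big).
\]
With~\eqref{jumps}, this yields the exact formula
\[
M_0N(U)=1+\tfrac12g(0)-(1+V(f_x))e^{g(0)/2}-\tfrac12w\tilde g+f_x\tilde g_x-\tfrac12f_x^2G .
\]
Let $\mathcal W$ be the sum of the moduli of $G$, $\tilde g-mu_x$, $(\tilde g-mu_x)_x$, $w+V(u)+u_x$ and $f^h_x$. Then $\|\mathcal W\|\lesssim D_j$ on $I_j$. On expanding the formula, the two terms $\mp\frac12V(u)g(0)$ cancel, and
\begin{multline*}
M_0N(U)+V(u)=\Big(\frac m2-\frac{m^2}8\Big)u_x^2+muu_{xx}+u(\tilde g-mu_x)_x\\
+O\big(|uf^h_x|+(u^2+|u_x|+|u_{xx}|+\mathcal W)\mathcal W+u^2u_x^2+|u_x|^3\big).
\end{multline*}
Pair this with $u_x$. The first two terms give multiples of $\int u_x^3$. The third, after integration by parts, has integral $O(q_jD_j)$ over $I_j$. Since $\|u_xu_{xx}\|\lesssim\|u_x^2\|$, the last line contributes $O(d_j\K s_j+q_jD_j+\eta D_j^2)$. Both are $\simeq0$.

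Collecting the four contributions, we obtain
\[
\frac d{dt}\Big(\frac12\|u\|^2+\langle u_x,R_1\rangle\Big)\simeq\langle u,\sigma_0u\rangle-\gamma\|uu_x\|^2+c_*\int u_x^3\,dx,
\]
where $c_*$ does not depend on $k_0$. Equation~\eqref{front} also gives
\[
\frac d{dt}\|u_x\|^2=2\langle u_x,\sigma_0u_x\rangle-2\langle u_x,V(u)_{xx}\rangle+2\langle u_{xxx},R\rangle\simeq2\langle u_x,\sigma_0u_x\rangle-\int u_x^3\,dx .
\]
Adding $c_*$ times this relation proves the lemma.
\end{proof}

The coefficient $\gamma$ has a physical meaning. Along a flame inclined at an angle $\vartheta$ in the stretched coordinates, the role of $m$ is played by $m-(l+m)\sin^2\vartheta$. Tilt therefore lowers $a$ by $\frac12(l+m)\sin^2\vartheta$, in agreement with $\gamma$ at $m=2$. At the tricritical point $\gamma=4$, and $\gamma\ge1$ under~\eqref{H}.

We now fix $k_0$ so that $|c_*|k_0^2\le1/8$ as well. By~\eqref{sig}, up to a term $\simeq0$,
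\begin{equation}\label{E0}
\frac{dE_0}{dt}\le2C_1\rho\|u\|^2-\frac14\langle u,Qu\rangle-\|uu_x\|^2 .
\end{equation}

\subsection{Saturation of the linear instability}

Following~\cite{Good}, we use a moving background function. Let $A=4C_1+4$. Choose a Fej\'er kernel $\Psi\ge0$ of mean one with $A\int_{-\pi}^{\pi}|\xi|\Psi\,d\xi\le\frac14$. Define a function $\Phi$ of zero mean, and a shift $X(t)$, by
\[
\Phi_x=A\rho\,(1-\Psi),\qquad \Psi=\Psi\big(\delta(x+X)\big),\qquad \dot X=-\frac{\langle\Psi,u\rangle}{2|\T|},\qquad X(0)=0 .
\]
For small $\delta$ we have $P\Phi=\Phi$. Also $\|\Phi\|\lesssim\A$, $\|\Phi_x\|\lesssim\delta\A$ and $\|\sigma_0\Phi\|\lesssim\rho\A$. By~\eqref{front},
\[
-\frac d{dt}\langle u,\Phi\rangle=-\langle u,\sigma_0\Phi\rangle-\langle V(u),\Phi_x\rangle+\langle R,\Phi_x\rangle-\frac{A\rho}{2|\T|}\langle\Psi,u\rangle^2 .
\]
Here $V(u)=\frac12u^2+O(\eta^2u^2)$, and
\[
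\langle\Psi,u^2\rangle-\frac{\langle\Psi,u\rangle^2}{|\T|}\le\big\langle\Psi,(u-u(-X))^2\big\rangle\le\frac{\|u_x\|^2}{4A\delta^2}\le\frac{\langle u,Qu\rangle}{4A\rho}.
\]
Add this to~\eqref{E0}. For small $\eta$, the functional $E=E_0-\langle u,\Phi\rangle$ satisfies, up to a term $\simeq0$,
\begin{equation}\label{E}
\frac{dE}{dt}\le-\frac\rho8\|u\|^2-\frac12\|u_{xxx}\|^2-\|uu_x\|^2+C\rho\A^2+C\delta\A\|R\| .
\end{equation}
Moreover $E$ lies between $\frac14\|u\|^2$ and $\|u\|^2$, up to $O(\A^2+\|R_1\|^2)$. If $a\le0$ and $b\le0$, we take $\Phi=0$. Then~\eqref{E} follows directly from~\eqref{E0}, and $\A$ may be replaced by $0$ in the rest of this section.

\subsection{Existence for all time}

For a sequence $x_j$ let $\tn{x_j}^2=\sum_{j=2}^Je^{-\kappa\rho(J-j)}x_j^2$, and put $\alpha_J=\alpha e^{-\kappa\rho J/2}$. If $x_j\lesssim\alpha$ for $j\le1$, then $\tn{\K x_j}\lesssim\tn{x_j}+\alpha_J$, because $\rho\ll\nu$. For small $\eta$, Lemma~\ref{lem:slave} therefore gives
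\[
\tn{D_j}\lesssim\tn{d_j}+\alpha_J,\qquad \tn{\K s_j}\lesssim\eta^{1/2}\tn{D_j}+\alpha_J .
\]
The proof of~\eqref{basic} also works with $\|u\|_{L^2(\T\times I_j)}$ in place of $\|u(j-2)\|$. Hence
\[
\tn{\eta_j}\lesssim\tn{\,\|u\|_{L^2(\T\times I_j)}\,}+\alpha_J .
\]
Multiply~\eqref{E} by $e^{-\kappa\rho(J-t)}$ and integrate over $[0,J]$. This gives
\[
\|u(J)\|^2+\rho\tn{\eta_j}^2+\tn{D_j}^2\lesssim\alpha_J^2+\A^2+\tn{D_j}\big(\eta^{1/2}\tn{D_j}+\alpha_J\big)+\delta\A\sum_{j=2}^Je^{-\kappa\rho(J-j)}\K s_j .
\]
Since $s_j\lesssim\eta_j^{1/2}D_j$ and the weights have sum $O(1/\rho)$, H\"older's inequality bounds the last term by a multiple of
\[
\delta\A\,\alpha_J+(\delta^{1/2}\A)^{1/2}\big(\rho^{1/2}\tn{\eta_j}\big)^{1/2}\tn{D_j}.
\]
Young's inequality now absorbs the terms in $\tn{D_j}$ and $\tn{\eta_j}$, provided $\eta\le\eta_*(K)$. So $\|u(J)\|\lesssim\alpha_J+\A$, and the same holds at all earlier positive integer times. Insert this in~\eqref{basic} and absorb $\|N(U)\|_j\lesssim\eta\,\eta_j$. We obtain
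\begin{equation}\label{apriori}
\eta_j\le C_2\big(\alpha e^{-\kappa\rho j/2}+\A\big)\qquad(0\le j\le J),
\end{equation}
with $C_2$ independent of $J$ and $\delta$.

By Lemma~\ref{lem:cont} the solution continues to $J+1$ with $\eta_{J+1}\lesssim\alpha+\A$. This is below $\eta_*$ if $\alpha_0$ and $\delta_0$ are small, so~\eqref{apriori} holds up to $J+1$. Induction gives a global solution. It is classical, since the norms give continuity of all the derivatives in~\eqref{model} up to the front. With (N1), this proves Theorem~\ref{main}(i).

\section{Emergence of the sixth-order equation}

\subsection{Size of the residual}

By~\eqref{apriori}, $\eta_j\lesssim\A$ for $j\ge j_0$, where $j_0=O(\rho^{-1}\ln(1/\delta))$. In case (iii) we have $\alpha\lesssim\A$ and take $j_0=2$. For $j\ge j_0$, Lemma~\ref{lem:slave} gives $s_j\lesssim\delta^{-1/2}\A\,\K d_j+\A\,\K s_j$. Iterating this inequality, we find
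\begin{equation}\label{Rsmall}
\|R\|_j+\|f^h\|^{(2)}_j\lesssim\delta^{-1/2}\A\,\K d_j+e^{-\nu(j-j_0)} .
\end{equation}
At these times Poincar\'e's inequality and the last estimate in the proof of Lemma~\ref{lem:slave} give
\begin{equation}\label{aux}
\begin{gathered}
\|uu_x\|\lesssim\A\delta^{-2}\|u_{xxx}\|\lesssim\|u_{xxx}\|,\\
\|PV(u)-\tfrac12u^2\|\lesssim\|(u^2)_{xx}\|+\|u^4\|\lesssim\delta^{-1/2}\A\|u_{xxx}\| .
\end{gathered}
\end{equation}
Choose an integer $j_1=j_0+O(\ln(1/\delta))$ with $e^{-\nu(j_1-j_0)}\le\delta^{20}$, and put $\tau_1=\rho j_1$.

Let $\bar F=\delta^2\varphi/\rho$, and let $|\cdot|_2$ be the norm of $L^2(0,2\pi)$. Then $\|\partial_x^iu\|=\delta^i\A|\partial_\xi^{i+1}\bar F|_2$, so $|\bar F_\xi|_2\lesssim1$. Let $\sigma^*(n)$ be the linear growth rate in~\eqref{six}. Put $\sigma^\delta(n)=\sigma_0(\delta n)/\rho$ for $|\delta n|\le k_0$, and $\sigma^\delta=\sigma^*$ otherwise. With $Q^*(n)=Q(\delta n)/\rho\ge n^4$, Lemma~\ref{lem:lin}(c) and its proof give
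\begin{equation}\label{sigs}
\sigma^\delta,\ \sigma^*\le C_1-\tfrac12Q^*,\qquad |\sigma^\delta-\sigma^*|\lesssim\delta^2n^2Q^* .
\end{equation}
Equation~\eqref{front} becomes
\begin{equation}\label{scaled}
\bar F_\tau=\sigma^\delta\bar F-\tfrac12\bar F_\xi^2+\mathcal R,\qquad \mathcal R=\frac{\delta^2}{\rho^2}\big(R-PV(u)+\tfrac12u^2\big).
\end{equation}

Let $E_*$ be the maximum of $|\bar F_{\xi\xi}|_2^2$ over $j_0-2\le t\le j_1+1$. Then $E_*\lesssim\delta^{-2}$, and $d_j\lesssim\delta\A E_*^{1/2}$ for $j_0\le j\le j_1+1$. Write
\[
\mathcal I[\psi]=\int_{\tau_1}^\tau e^{-\kappa(\tau-\tau')}|\psi|_2^2\,d\tau' .
\]
Square~\eqref{Rsmall}, sum over $j_1+2\le j\le\tau/\rho$ with the exponential weight, and use~\eqref{aux} and $\rho\lesssim\delta^4$. For integer $\tau/\rho$ this gives
\begin{equation}\label{res}
\sup_{[\tau-2\rho,\tau]}\|F-\bar F\|_{H^2}^2+\mathcal I[\mathcal R]\lesssim\delta^4\big(\mathcal I[\partial_\xi^4\bar F]+1+E_*e^{-\kappa(\tau-\tau_1)}\big).
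\end{equation}
Next multiply~\eqref{scaled} by $\partial_\xi^4\bar F$. Since $|\bar F_\xi|_2\lesssim1$, interpolation gives $|\bar F_\xi^2|_2\lesssim|\partial_\xi^4\bar F|_2^{1/6}$ and $|\bar F_{\xi\xi}|_2\lesssim|\partial_\xi^4\bar F|_2^{1/3}$. Hence
\[
\frac d{d\tau}|\bar F_{\xi\xi}|_2^2+\kappa|\bar F_{\xi\xi}|_2^2+\frac12|\partial_\xi^4\bar F|_2^2\lesssim1+|\mathcal R|_2^2 .
\]
Integrate, and use~\eqref{res} to absorb $\mathcal I[\mathcal R]$. We obtain
\begin{equation}\label{final}
|\bar F_{\xi\xi}|_2^2+\delta^{-4}\big(\|F-\bar F\|_{H^2}^2+\mathcal I[\mathcal R]\big)\lesssim1+E_*e^{-\kappa(\tau-\tau_1)},
\end{equation}
first for integer $\tau/\rho$ and then for all $\tau\ge\tau_1$.

\subsection{Comparison with exact solutions}\label{sec:compare}

For $\tau\ge\tau_0-1$, with $\tau_0\ge C\ln(1/\delta)$, the right side of~\eqref{final} is $O(1)$. This gives the bound on $F_\xi$ in Theorem~\ref{main}(ii).

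Let $F^*$ solve~\eqref{six} with $F^*=\bar F$ at $\tau_0-1$. The nonlinear term drops out of the balance of $|F^*_\xi|_2^2$, so $F^*$ is global. By~\eqref{sigs}, the usual energy estimates hold uniformly in the coefficients. Up to time $\tau_0+T$, they bound $\|F^*_\xi\|_{H^1}$ and $\int\sum n^4Q^*|F^*_n|^2d\tau$. From time $\tau_0-\frac12$ on, they also bound $\int\sum n^8Q^*|F^*_n|^2d\tau$.

The difference $\Delta=\bar F-F^*$ satisfies
\[
\Delta_\tau=\sigma^\delta\Delta-\tfrac12(\bar F_\xi+F^*_\xi)\Delta_\xi+\mathcal R+(\sigma^\delta-\sigma^*)F^*,
\]
and the coefficient of $\Delta_\xi$ is bounded. Multiply by $\Delta$, and use~\eqref{sigs}, \eqref{final} and Gronwall's inequality. This gives
\begin{equation}\label{L2}
\sup|\Delta|_2^2+\int|\Delta_{\xi\xi}|_2^2\,d\tau\lesssim\delta^4 .
\end{equation}
Thus $|\Delta_{\xi\xi}|_2\lesssim\delta^2$ at some time in $[\tau_0-\frac12,\tau_0]$. Multiplying by $\partial_\xi^4\Delta$ from that time on carries this bound to $\tau_0+T$. Together with~\eqref{final}, this proves (ii).

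For (iii), \eqref{flat} gives $\|S^\flat\|_j\lesssim\delta\A$, so $\K\|S\|_j\lesssim\delta\A e^{-\nu j}+\A^2$. Duhamel's formula for $\varphi_t=\sigma_0\varphi+PMS$ then yields
\[
\|\varphi(t)-e^{\sigma_0t}\varphi(0)\|+\|f^h(t)\|\lesssim\delta\A\qquad(0\le t\le j_1+1).
\]
Since $\varphi$ contains only $|k|\le k_0$, it follows that $E_*\lesssim1$. In scaled variables it also follows that $|F(\tau)-F(0)|_2+|\bar F(\tau)-F(0)|_2\lesssim\delta^2$ for $\tau\le\tau_1=O(\rho\ln(1/\delta))$. The same bound holds for $F^*$, which stays bounded in $H^6$. The argument for~\eqref{L2}, started at $\tau_1$ with $|\Delta|_2\lesssim\delta^2$, completes the proof of Theorem~\ref{main}. \qed

Data as in (iii) exist for every smooth $F(0)$, with $K$ large enough. Take the profile $Y^0(f_x)$, which satisfies~\eqref{jumps}, and add $\psi(x)z^2e^{-z}$ to $g$ for $z>0$. The condition $[g_t]=0$ is then a linear equation for $\psi$ with coefficient $2(1+f_x^2)$, and $\psi=O(\rho)$.

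\subsection{Lewis numbers below one}

The other type-II$_s$ boundary has $l\le-2$ and includes the classical flame without flow. Suppose that $l\ge2$ in~\eqref{H} is replaced by $-K\le l\le-2$. Then Theorem~\ref{main} holds with the threshold $\alpha\le\alpha_0\delta^{1/2}$.

Indeed, the sign of $l$ was used only to obtain $\gamma\ge1$ in~\eqref{E0}. Now $b_-\ge1$ and $\|uu_x\|^2\lesssim\delta^{-1}\|u\|^2\|u_{xx}\|^2$. So~\eqref{E0} holds for either sign of $\gamma$ while $\eta/\sqrt\delta$ is small. The induction closes because $\A\lesssim\delta^{5/2}$.

\section{Summary}

The scaling laws proposed in~\cite{RD} need not be imposed on the initial state. Any admissible disturbance in a fixed neighbourhood of the planar flame reaches them in a time $O(\rho^{-1}\ln(1/\delta))$. The front then departs from its mean position by $O(\rho/\delta^2)$. By the mean of~\eqref{scaled} and by~\eqref{final}, its long-time average speed differs from the planar speed by $O(\rho^2/\delta^2)$. The resulting orders are as follows.
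\[
\begin{array}{l|cccc}
 & \text{wavenumber} & \text{rate} & \text{amplitude} & \text{speed change}\\ \hline
\text{critical regimes} & |\mu|^{1/2} & |\mu|^3 & \mu^2 & |\mu|^5\\
\text{tricritical regime} & \varepsilon^{1/4} & \varepsilon^{3/2} & \varepsilon & \varepsilon^{5/2}\\
\mu<0,\ 0<a\ll\mu^2 & (a/|\mu|)^{1/2} & a^2/|\mu| & a & a^3/|\mu|
\end{array}
\]
The last two columns are upper bounds for all later times. By Theorem~\ref{main}(iii) these orders are attained on bounded intervals of slow time. The single equation~\eqref{six} governs every row with an error $O(\delta^2)$, which is the order of the first term omitted from~\eqref{taylor}. At the tricritical point itself the planar flame is asymptotically stable up to a shift, with a threshold that is uniform for all large periods.

The constants depend on $K$, which bounds the number of unstable modes. The limit of infinitely many unstable modes is not covered, nor are the two-dimensional fronts proposed in~\cite{RD}.

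\end{document}
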